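\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\dav}{\mathfrak D}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[On decomposing graph subspaces]{On the decomposition of operator matrices\\ by graph subspaces}
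\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Makarov, Schmitz, and Seelmann that, under a resolvent condition, two complementary
invariant graph subspaces decompose an unbounded $2\times2$ operator matrix exactly when the angular operators preserve its
domain. The proof compares three direct sum decompositions of the domain and uses neither Riccati equations nor similarity
transformations. We also show by examples that both implications can fail without the resolvent condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=\cH_0\oplus\cH_1$ be an orthogonal sum of Hilbert spaces. This note is concerned with operator matrices
\begin{equation}\label{eq:B}
 B=A+V\,,\qquad A=\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix},\qquad V=\begin{pmatrix}0&W_1\\W_0&0\end{pmatrix},
\end{equation}
whose entries may be unbounded. The domain of $B$ is
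\[
 \dav:=\dav_0\oplus\dav_1\,,\qquad \dav_j:=\Dom(A_j)\cap\Dom(W_j)\subset\cH_j\,.
\]

Two bounded operators $X_0\colon\cH_0\to\cH_1$ and $X_1\colon\cH_1\to\cH_0$, the \emph{angular operators}, determine the
\emph{graph subspaces}
\begin{equation}\label{eq:graphs}
 \cG_0=\{f\oplus X_0f\mid f\in\cH_0\}\quad\text{and}\quad \cG_1=\{X_1g\oplus g\mid g\in\cH_1\}\,.
\end{equation}
One calls these subspaces \emph{complementary} if $\cH$ is their direct sum, and \emph{invariant} for $B$ if $B$ maps
$\dav\cap\cG_j$ into $\cG_j$ for $j=0,1$. With the angular operators one also forms
\[
 Y=\begin{pmatrix}0&X_1\\X_0&0\end{pmatrix}\quad\text{and}\quad
 A-YV=\begin{pmatrix}A_0-X_1W_0&0\\0&A_1-X_0W_1\end{pmatrix}.
\]
Since $Y$ is everywhere defined, $A-YV$ has domain $\dav$.

When $B$ is unbounded, a complementary invariant pair raises two questions about $\dav$. The first is whether $\dav$ splits along
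the pair, so that $B$ is the direct sum of its parts in $\cG_0$ and $\cG_1$. The second is whether the angular operators preserve
$\dav$. Makarov, Schmitz, and Seelmann proved that, under a resolvent condition, the two questions have the same answer.

\begin{introtheorem}[{\cite[Theorem 1]{MSS16}}]\label{thm:main}
 Let the graphs \eqref{eq:graphs} be complementary and invariant for $B$. Let $B$ and $A-YV$ be closed, and let $\lambda$ belong
 to the resolvent sets of both. Then each of the following statements implies the other two:
 \begin{itemize}
  \item[i)] $\dav=(\dav\cap\cG_0)+(\dav\cap\cG_1)$;
  \item[ii)] $(B-\lambda)^{-1}\cG_j\subset\cG_j$ for $j=0,1$;
  \item[iii)] $X_0\dav_0\subset\dav_1$ and $X_1\dav_1\subset\dav_0$.
 \end{itemize}
\end{introtheorem}

Earlier results of this type are \cite[Lemma 5.3]{AMM03}, \cite[Proposition 7.5]{W11}, and \cite[Lemma 6.1]{TW14}; their relation
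to Theorem \ref{thm:main} is discussed in \cite{MSS16}. A precursor for symmetric matrices appears in \cite{MSS13}.

Two proofs are given in \cite{MSS16}. Both treat the equivalence of i) and ii) in a separate lemma, and both pass through the
Riccati equations for $X_0$ and $X_1$. The first then converts i) and iii) into opposite extension relations between
$(I-Y)B$ and $(A-YV)(I-Y)$. The second derives a block triangular form of $B$ and proves the two implications between ii) and
iii) one at a time.

The purpose of this note is to replace these steps by one observation. Whether or not i)--iii) hold, the subspaces
$\cM_j=(B-\lambda)^{-1}\cG_j$ satisfy
\begin{equation}\label{eq:three}
 \dav=\cM_0\dotplus\cM_1=\cM_0\dotplus\dav_1=\dav_0\dotplus\cM_1\,.
\end{equation}
Conditions i) and iii) say that these sums still exhaust $\dav$ when each $\cM_j$ is replaced by its subspace $\dav\cap\cG_j$. For
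direct sums this can happen only if the replacement changes nothing, and that is condition ii).

Parts of this argument can be recognized in earlier work. The first sum in \eqref{eq:three} underlies the standard proof that i)
and ii) are equivalent, see \cite[Remark 2.3 and Lemma 2.4]{TW14} and \cite[Lemma 2.1]{MSS16}. The closest antecedent of the other
two is the proof of \cite[Theorem 4.2]{MSS16}: the equation solved in its first half amounts to the inclusion
$\dav_0\subset\cM_0+\dav_1$. Our contribution is to establish \eqref{eq:three} first, which gives all the implications at once and
makes the Riccati equations and the triangular form unnecessary.

The note is arranged as follows.

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. The remaining sections are supplements and are not
needed for it.

In Section \ref{sec:diag}, we recover the block diagonalization that the first proof in \cite{MSS16} yields along the way.

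In Section \ref{sec:examples}, we show that neither of i) and iii) implies the other in general. This question was left open in
the introduction of \cite{MSS16}.

A word on notation: subspaces need not be closed, and $\dotplus$ denotes an algebraic direct sum. We regard $\cH_0$ and $\cH_1$ as
subspaces of $\cH$ and write $I$ for the identity. Results from \cite{MSS16} are numbered as in its arXiv version.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We need only that a direct sum becomes smaller when one of its summands does. This is the counterpart for subspaces of
\cite[Lemma 1.3]{Schm12}, which is used in the first proof in \cite{MSS16}.

\begin{lemma}\label{lem:sum}
 Let $\cU'\subset\cU$ and $\cV'\subset\cV$ be subspaces of a vector space. If $\cU'+\cV'=\cU\dotplus\cV$, then $\cU'=\cU$ and
 $\cV'=\cV$.
\end{lemma}

\begin{proof}
 Write $u\in\cU$ as $u'+v'$ with $u'\in\cU'$ and $v'\in\cV'$. Then $v'\in\cU\cap\cV=\{0\}$, so that $u\in\cU'$. The same applies
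 to $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Put $\cN_j:=\dav\cap\cG_j$ and $\cM_j:=(B-\lambda)^{-1}\cG_j\subset\dav$. Since $\cG_j$ is invariant for $B-\lambda$, we have
 $\cN_j\subset\cM_j$.

 {\it Step 1. The decompositions \eqref{eq:three} hold.} The first is the image of $\cH=\cG_0\dotplus\cG_1$ under the bijection
 $(B-\lambda)^{-1}\colon\cH\to\dav$. For the second, let $Q_1(f\oplus g):=g-X_0f$, so that $\Ker Q_1=\cG_0$. The map
 \[
  Q_1(B-\lambda)\colon\dav\to\cH_1
 \]
 has kernel $\cM_0$. Its restriction to $\dav_1$ is $A_1-X_0W_1-\lambda$, which is bijective, being a diagonal entry of the
 bijective diagonal matrix $A-YV-\lambda$. Thus, for each $x\in\dav$ there is exactly one $g\in\dav_1$ with $x-g\in\cM_0$. The
 third decomposition follows by exchanging the indices.

 {\it Step 2. The three conditions can be written as}
 \begin{itemize}
  \item[i)] $\dav=\cN_0+\cN_1$;
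  \item[ii)] $\cN_0=\cM_0$ and $\cN_1=\cM_1$;
  \item[iii)] $\dav=\cN_0+\dav_1$ and $\dav=\dav_0+\cN_1$.
 \end{itemize}
 For i) this is the definition, and for ii) it follows from $\cN_j\subset\cM_j\subset\dav$. As to iii), a vector
 $f\oplus g\in\dav$ has the components $f\oplus X_0f$ and $g-X_0f$ in $\cH=\cG_0\dotplus\cH_1$. These belong to $\dav$ exactly
 when $X_0f\in\dav_1$. The same holds with the indices exchanged.

 In this form, ii) implies i) and iii) by \eqref{eq:three}. Conversely, each of i) and iii) implies ii) by \eqref{eq:three} and
 Lemma \ref{lem:sum}.
\end{proof}

\begin{remark}
 As with the proofs in \cite{MSS16}, only the bijectivity of $B-\lambda$ and $A-YV-\lambda$ enters. Moreover, the decomposition
 $\dav=\cM_0\dotplus\dav_1$ does not involve $\cG_1$. Hence, if $\cG_0$ is invariant for $B$ and the operators $B-\lambda$ and
 $A_1-X_0W_1-\lambda$ are bijective, then $(B-\lambda)^{-1}\cG_0\subset\cG_0$ is equivalent to $X_0\dav_0\subset\dav_1$. This is
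 the single graph result \cite[Theorem 4.2]{MSS16}.
\end{remark}

\section{Block diagonalization}\label{sec:diag}

The similarity found in \cite{MSS16} is not used above, but it can be obtained afterwards with the same map $Q_1$. It requires no
assumption on resolvent sets.

\begin{proposition}[cf.\ {\cite[Proposition 3.3]{MSS16}}]
 Let the graphs \eqref{eq:graphs} be complementary and invariant for $B$, and let i) and iii) hold. Then $I-Y$ is a bijection of
 $\cH$ that maps $\dav$ onto itself, and
 \[
  (I-Y)B(I-Y)^{-1}=A-YV\,.
 \]
\end{proposition}

\begin{proof}
 With $Q_0(f\oplus g):=f-X_1g$, we have $(I-Y)x=Q_0x\oplus Q_1x$. Hence, the kernel of $I-Y$ is $\cG_1\cap\cG_0=\{0\}$. Write
 $g\in\cH_1$ as $u_0+u_1$ with $u_j\in\cG_j$. Then $Q_0u_1=0$ and $Q_1u_1=Q_1g=g$, that is, $(I-Y)u_1=g$. If $g\in\dav_1$, then
 $u_1\in\dav$ by i). Treating $\cH_0$ in the same way, we see that $I-Y$ is surjective and that $(I-Y)\dav\supset\dav$. The
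 opposite inclusion follows from iii).

 For $x\in\dav$, condition iii) gives $Q_1x\in\dav_1$ and $x-Q_1x\in\dav\cap\cG_0$. The operator $Q_1B$ vanishes on
 $\dav\cap\cG_0$ by invariance, so that
 \[
  Q_1Bx=Q_1BQ_1x=(A_1-X_0W_1)Q_1x\,.
 \]
 Together with the corresponding identity for $Q_0$, this gives $(I-Y)Bx=(A-YV)(I-Y)x$.
\end{proof}

\section{Two examples}\label{sec:examples}

In both examples below, $B$ is closed with bounded inverse, the graphs are complementary and invariant for $B$, and exactly one of
i) and iii) holds. By Theorem \ref{thm:main}, the operator $A-YV$ then shares no resolvent point with $B$. In particular, this
hypothesis of the theorem is not automatic and cannot be omitted.

Let $\cH_0=\cH_1=L^2(\T)$, where $\T$ is the unit circle, and identify bounded functions with multiplication operators. Define the
self-adjoint operator $L\ge1$ by $Lz^n=3^{\abs n}z^n$, $n\in\Z$. Its domain $\cE$ is a Hilbert space with norm $\norm{Lf}$. It
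consists of the restrictions to $\T$ of those holomorphic functions on the annulus $1/3<\abs z<3$ whose $L^2$-means over the
circles $\abs z=r$ are bounded. Multiplication by a Laurent polynomial is bounded on $\cE$. Moreover, if $f\in\cE$ and $f(2)=0$,
then $f/(2-z)\in\cE$. We take $\dav=\cE\oplus\cE$ and note that every operator with this domain is a matrix of the form
\eqref{eq:B}.

\begin{example}[i) holds, iii) fails]
 The functions $a=(2+z)/3$ and $b=\sqrt2\,(1-z)/3$ satisfy $\abs a^2+\abs b^2=1$ and $\abs a\ge1/3$ on $\T$. Hence,
 \[
  U=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}
 \]
 is unitary. The entries of $U$ and $U^*$ are Laurent polynomials, so that $U\dav=\dav$. Thus, $B:=U(L\oplus L)U^*\ge1$ is
 self-adjoint with domain $\dav$. The orthogonal subspaces $\cG_j:=U\cH_j$ are invariant for $B$ and satisfy i), since the
 subspaces $\cH_j$ have these properties for $L\oplus L$. They are the graphs of $X_0=b/a$ and $X_1=-\bar b/\bar a$. However,
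 $X_0$ maps the constant $1\in\cE$ to a rational function with a pole at $z=-2$, which does not belong to $\cE$.
\end{example}

\begin{example}[iii) holds, i) fails]
 Take $X_0=z/2$ and $X_1=1$, so that iii) holds. The determinant $1-z/2$ of $I\pm Y$ does not vanish on $\T$. Therefore,
 $I\pm Y$ are bijections of $\cH$, and the graphs $\cG_j=(I+Y)\cH_j$ are complementary. Every element of $\dav\cap\cG_0$ or
 $\dav\cap\cG_1$ has two components that agree at $z=2$. Hence, $1\oplus0$ is not a sum of such elements, and i) fails.

 It remains to construct $B$. The equation $(I-Y)(f\oplus g)=u\oplus v$ is equivalent to $f=(u+v)/(1-z/2)$ and $g=f-u$.
 Consequently,
 \[
  (I-Y)\dav=\{u\oplus v\in\dav\mid u(2)+v(2)=0\}\,.
 \]
 Choose a bounded surjection $K$ of $L^2(\T)$ whose kernel consists of the constants, and put $C:=L\oplus KL$. Then $C$ maps
 $\dav$ onto $\cH$, and its kernel is spanned by $0\oplus1$. This kernel is a complement of $(I-Y)\dav$ in $\dav$, so that
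 \[
  Bx:=(I-Y)^{-1}C(I-Y)x\,,\qquad x\in\dav\,,
 \]
 defines a bijection from $\dav$ onto $\cH$. It is continuous for the Hilbert space norm of $\cE\oplus\cE$. By the open mapping
 theorem, $B^{-1}$ is bounded, and hence $B$ is closed. Finally, $x\in\cG_j$ holds exactly when $(I-Y)x\in\cH_j$. Since $C$ is
 diagonal, both graphs are invariant for $B$.
\end{example}

The graphs in the second example are not orthogonal. We make no claim about the implication from iii) to i) in the narrower
symmetric setting of \cite{MSS13}.

\end{document}
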